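# Exact Adiabatic Exponent of the Orbital Kondo Scale with Electron Correlation and Jahn-Teller Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy scale of the large-$d$ model of ferromagnetic manganites, with Coulomb repulsion $U$ and one Jahn-Teller mode of frequency $\Omega$, is determined at half filling in the limit of slow phonons. For every $U\ge0$, every relaxation energy $E$ and every bandwidth, the zero-temperature orbital susceptibility is proved to satisfy $\Omega\ln\chi\to A/(1-m^2)$. Here $A/\Omega$ is the WKB action of the exact Born-Oppenheimer potential and $m$ is the orbital moment at its minima. The same scale marks the end of the Curie law. The exponent is nonzero precisely when $2E\chi_0>1$, where $\chi_0$ is the susceptibility of the correlated electrons without phonons. At strong coupling the result removes a factor $[(U+4E)/U]^{1/2}$ from the earlier instanton estimate.

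---

The oxygen isotope shift of the Curie temperature in the manganites [1] is commonly attributed to the narrowing of the $e_g$ band by Jahn-Teller phonons [2]. The Coulomb repulsion in these compounds is also strong, so one would like to know how the two interactions together fix the low-energy scale. Nagaosa, Murakami and Lee [3] posed this question in a large-$d$ model of the spin-polarized state. Using Hamann's approximation [4] and a trial instanton, they estimated the orbital Kondo temperature for slow phonons as

$$
T_K\sim\Gamma\exp\Big[-\frac{R\,U_{\rm eff}}{\Gamma}\Big],\qquad R=\frac{2E}{\Omega}\sqrt{\frac{U_{\rm eff}}{U}} . \tag{1}
$$

Here $\Gamma$ is the bandwidth, $E$ is the lattice relaxation energy, and $U_{\rm eff}=U+4E\gg\Gamma$.

Several related results are available.

[a] For weak hybridization, the closely related Anderson-Holstein model maps onto an anisotropic Kondo model, whose scale follows from scaling equations [5,6]. The functional renormalization group covers other regimes, but loses its validity as the polaronic regime is approached [6].

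[b] Without repulsion, the local phonon problem has been treated by path integrals [7], and its spinless version by the numerical renormalization group [8].

[c] The Jahn-Teller impurity has been studied with slave bosons at $U=\infty$ and weak phonon coupling [9], and numerically with two phonon modes [10].

[d] For a two-state system in a metal, the orthogonality catastrophe turns a small tunneling amplitude $\Delta$ into a scale proportional to $\Delta^{1/(1-\alpha)}$, where $\alpha$ is the orthogonality exponent [11].

Item [d] suggests the form of the answer. It presupposes, however, a reduction to two states and the values of $\Delta$ and $\alpha$. We know of no controlled result when $U$, $E$ and $\Gamma$ are comparable.

In this paper we obtain the leading exponent exactly. This goes beyond the work above in two respects: (i) $U/\Gamma$ and $E/\Gamma$ are arbitrary, and (ii) the result follows from matching upper and lower bounds, with no two-state reduction or truncated scaling equation. We use the Anderson-Yuval idea of an Ising representation [12]. Our two renormalization steps are adapted from those of Duminil-Copin, Garban and Tassion [13], who reproved the classical theorems on inverse-square chains [14]. The phonon acts as a Kac potential, and such chains were studied in Ref. [15]. The new work consists of the sharp estimates on the phonon time scale, uniform in the short-time cutoff, and their conversion into the exponent of $\chi$.

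We take the model of Ref. [3] at half filling. The two $e_g$ orbitals are labeled $\uparrow,\downarrow$. For a Lorentzian density of states of half-width $\Gamma$ the large-$d$ self-consistency is trivial [16], and the local action is

$$
S=-\sum_{\omega_n,\alpha}\bar c_\alpha(i\omega_n+i\Gamma\,{\rm sgn}\,\omega_n)c_\alpha+\int_0^\beta\! d\tau\Big[U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12)-h\sigma+\frac{h^2+\Omega^{-2}(\partial_\tau h)^2}{4E}\Big]. \tag{2}
$$

Here $\sigma=n_\uparrow-n_\downarrow$, $h=gQ$ is the Jahn-Teller field, and $E=g^2/2M\Omega^2$. The orbital susceptibility is $\chi=\int_0^\beta\langle\sigma(\tau)\sigma(0)\rangle d\tau$. We define $T_K$ as $1/\chi$ at zero temperature.

Let $w(h)$ be the amount by which a static field $h$ lowers the ground-state energy of the Anderson model without phonons, and let $\chi_0=\lim_{h\downarrow0}w'(h)/h$. The Born-Oppenheimer potential is $V(h)=h^2/4E-w(h)$. Let $V_{\min}$ be its minimum and $h_*$ its largest minimizer, and put

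$$
m=\frac{h_*}{2E},\qquad A=\int_{-h_*}^{h_*}\sqrt{\frac{V(h)-V_{\min}}{E}}\;dh . \tag{3}
$$

**Theorem.** *Fix $\Gamma>0$, $U\ge0$ and $E>0$. Then $m<1$, and $A>0$ if and only if $2E\chi_0>1$. If $\Omega\to0$ and $\Omega\ln\beta\to b\in(0,\infty]$, then*

$$
\Omega\ln\chi\;\longrightarrow\;\min\Big\{b,\ \frac{A}{1-m^2}\Big\}. \tag{4}
$$

Since $\beta$ may grow arbitrarily fast, this includes zero temperature, where it gives $\ln(1/T_K)\simeq A/[\Omega(1-m^2)]$. In the proof we set $\Gamma=1$. The positive constants $C,c$ are independent of $\Omega$, $\beta$ and the time step unless indicated.

We first rewrite Eq. (2) as a ferromagnet. Consider one orbital with $U=E=0$. Divide the time circle into $N$ steps of length $a$, with a spin $s=2n-1$ on each. The hops, or kinks, sit on the bonds $x$ and have charges $\epsilon_x=(s_{x+1}-s_x)/2$. In the hybridization expansion a history with $2j$ kinks has weight $y^{2j}|\det[1/d(x-x')]|$. Here $x$ and $x'$ run over the positive and negative kinks, $y^2=a/\pi$, and $d(r)=(N/\pi)\sin(\pi r/N)$.

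By Cauchy's identity this weight is $\exp[\frac12\sum_{x,x'}\epsilon_x\epsilon_{x'}\varphi(x-x')]$, with $\varphi(r)=\ln|d(r)|$ and $\varphi(0)=2\ln y$. Summation by parts gives an Ising model with pair coupling

$$
J(r)=\tfrac14\,[\,2\varphi(r)-\varphi(r+1)-\varphi(r-1)\,]. \tag{5}
$$

This is no smaller than its value on the infinite line, where $\varphi(r)=\ln|r|$ for $r\neq0$. For small $a$ that value is at least $1/4r^2$, and it is asymptotic to $1/4r^2$ at large $r$.

The limit $a\to0$ at fixed $\beta$ is the resonant level of Eq. (2). To see this, write the sum over histories as $2\langle\prod_x(1+yB_x)\rangle$ with $B_x=\bar c_x\psi_x+\bar\psi_xc_x$. The Grassmann fields $c$ and $\psi$ have covariances $\frac12{\rm sgn}(x-x')$ and $1/d(x-x')$, both zero at $x=x'$. Their antiperiodic Fourier transforms are $\frac i2\cot(q/2)$ and $i(\pi\,{\rm sgn}\,q-q)$. An insertion $2\bar c_xc_x$ measures the mean of the two spins next to $x$.

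Now use $1+yB=e^{yB}(1-y^2\bar c\psi\bar\psi c)$. The exponential divides both covariances by $1+\zeta_q$, where $\zeta_q=\frac12y^2(\pi-|q|)|\cot(q/2)|$. It also generates a mixed covariance of modulus $\zeta_q/[y(1+\zeta_q)]$. The $c$ covariance is then bounded and converges to that of the resonant level. The mixed covariance is $O(y\ln N)$, and the $\psi$ covariance differs from $1/d$ by $O(y^2\ln N)$. The rows of these last two matrices have bounded Euclidean norm.

By Hadamard's inequality, the term of order $n$ in the quartic factor, with $p$ insertions, is at most $(Ny^2)^nC_\beta^{n+p}(n+p)^{(n+p)/2}/n!$. This is summable uniformly in $N$, since $Ny^2=\beta/\pi$. Each term with $n\ge1$ tends to zero, because a $\psi$ row of its Wick determinant tends to zero when the $n$ points are many lattice steps apart. A given bond carries a kink with vanishing probability, since $J(1)\to\infty$. Hence all moments of $s$ converge to those of the resonant level, and so do the expansions in the bounded interactions that we add next.

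Put $s_1=2n_\uparrow-1$ and $s_2=1-2n_\downarrow$, so that $\sigma=(s_1+s_2)/2$. After the phonon is integrated out, the two copies of Eq. (5) are coupled by the factor

$$
\exp\Big[\frac U4\int s_1s_2\,d\tau+\frac12\iint D(\tau-\tau')\sigma(\tau)\sigma(\tau')\,d\tau\,d\tau'\Big],\qquad D(\tau)=E\Omega e^{-\Omega|\tau|}, \tag{6}
$$

with $D$ periodized on the circle. The model is therefore a two-leg ladder with ferromagnetic pair couplings only. We call the ladder with $D=0$ *electronic*. All estimates below hold for every sufficiently small $a$, and so pass to the limit.

The Griffiths, FKG and GHS inequalities [17] now apply. They show that $\chi$ increases with $U$ and $E$, that $w'$ is concave for $h>0$, and that

$$
\frac2\pi\arctan\frac h\Gamma\;\le\;w'(h)\;\le\;\frac2\pi\arctan\frac{h+U/2}{\Gamma}\qquad(h>0). \tag{7}
$$

The lower bound removes $U$, and the upper bound freezes the other leg at $+1$. In particular $m<1$. If $2E\chi_0\le1$, then $V$ is nondecreasing for $h>0$ and $A=0$. If $2E\chi_0>1$, the convexity of $V'$ shows that $V$ has exactly two minima $\pm h_*$, with $m=w'(h_*)>0$ and $A>0$. We assume the latter case until the end of the proof.

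We use the random-cluster representation, in which a pair with coupling $J$ is an edge of *intensity* $2J$. We need the following standard facts [18].

- Coloring the open clusters independently by $\pm1$ gives the Ising measure. A wired boundary is colored $+1$.
- Whatever the states of the other edges, any set of edges is stochastically dominated by independent percolation with closing probabilities $e^{-2J}$.
- Whatever the states of the other edges, the edges inside an interval dominate its free measure. The edges *touching* it, that is, having an endpoint in it, are dominated by its wired measure. Conditioning some of them to be closed preserves the latter bound.

An interval is *crossed* if an open path joins its left to its right with all intermediate vertices inside it. We work on the line. On the circle, the couplings touching a window of length $R\ll\beta$ differ from those on the line by $O(R/\beta)$ in total.

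The first task is to control short times, where the total intensity diverges as $a\to0$. Consider independent percolation on one electronic leg, keeping edges of at most $n=\lfloor1/a\rfloor$ steps. Call a bond a *cut* if all these edges above it are closed. From Eq. (5),

$$
\sum_{r=1}^n2rJ(r)=\tfrac12\big[\ln n-2\ln y-n\ln(1+1/n)\big].
$$

A bond is thus a cut with probability $P\ge yn^{-1/2}$, and the mean number of cuts in a unit interval is bounded below. Two bonds at distance $j$ are both cuts with probability

$$
P^2\exp\sum_{j<r\le n}2(r-j)J(r)\le P^2(n/j)^{1/2}.
$$

By the second-moment inequality, a unit interval contains a cut with probability at least $c$.

If both legs have a cut in this interval and its rungs are closed, no path of edges of length at most $1$ crosses it. Place such barriers at the two ends of an interval $I$ of length $R\ge2$. The longer edges that could bypass them have total intensity $O(\ln R)$. Hence, in every electronic measure,

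$$
{\rm Prob}\,[\,I\text{ is not connected to any point at distance}>1\,]\ge R^{-C}. \tag{8}
$$

The same argument bounds from below the probability that $I$ is not crossed by the edges touching it.

Equation (8) gives a mixing property. Let $Z(\xi,\eta)$ be the electronic partition function with spins $\xi$ in $I$ and spins $\eta$ at distance greater than $1$. Allow both to take values in $[-1,1]$, so that $\eta=0$ is a free boundary. The mixed derivatives $\partial_\xi\partial_\eta\ln Z$ are nonnegative by FKG. Therefore

$$
0\le\ln\frac{Z(\xi,\eta)Z(+,+)}{Z(\xi,+)Z(+,\eta)}\le2\ln\frac{Z(+,+)}{Z(+,-)}\le C\ln R ,
$$

because $Z(+,-)/Z(+,+)$ is the wired probability of the event in Eq. (8). The conditional law of $\xi$ thus changes by at most a factor $R^C$ when $\eta$ changes.

It follows that $W[h]=\ln\langle e^{\int h\sigma d\tau}\rangle_{\rm el}$ is additive over successive intervals of length $R$, with an error $O(\ln R+\max|h|)$ per interval. For constant $h$ on the circle, this proves that $w(h)=\lim W/\beta$ exists. It also shows that each interval contributes $Rw(h)$ within the same error. For a slowly varying field on a window of length $\ell=L/\Omega$, letting $\Omega\to0$ and then $R\to\infty$ gives

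$$
\Omega\,W[h]\to\int_0^Lw(h(t))\,dt,\qquad t=\Omega\tau . \tag{9}
$$

This holds for any boundary spins, uniformly on compact sets of continuous paths.

Now we restore the phonon. Fix the spins to the left and right of the window at $\eta_0,\eta_1\in\{0,\pm1\}$. The $D$ term of Eq. (6) becomes the average of $e^{\int(h+f)\sigma d\tau}$, where $f(t)=E(\eta_0e^{-t}+\eta_1e^{t-L})$. The field $h$ is Gaussian with covariance $E\Omega e^{-|t-t'|}$, and its action is $S_0/\Omega$ with

$$
S_0(h)=\frac1{4E}\Big[\int_0^L(\dot h^2+h^2)\,dt+h(0)^2+h(L)^2\Big].
$$

The functional $\Omega W$ is Lipschitz in the supremum norm, uniformly in $\Omega$. Schilder's theorem and Varadhan's lemma [19] therefore apply with Eq. (9). They state that $\Omega$ times the logarithm of the average tends to $-\min[S_0(h)-\int w(h+f)]$, and that a closed set of paths obeys the corresponding upper bound.

Substituting $u=h+f$ and using $\ddot f=f$, we find

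$$
\Omega\ln\frac{Z^\eta}{Z^\eta_{\rm el}}\to-LV_{\min}-\min_uF^\eta(u)-\frac E2(\eta_0^2+\eta_1^2)-E\eta_0\eta_1e^{-L}, \tag{10}
$$

$$
F^\eta(u)=\int_0^L\Big[\frac{\dot u^2}{4E}+V(u)-V_{\min}\Big]dt+\gamma_{\eta_0}(u(0))+\gamma_{\eta_1}(u(L)),\qquad\gamma_\eta(x)=\frac{x^2}{4E}-\eta x .
$$

The integrand is at least $|d\Phi(u)/dt|$, where $\Phi'=\sqrt{(V-V_{\min})/E}$, with equality along instantons. A path with bounded $F$ spends all but a bounded time near $\pm h_*$. Define $c_\eta=\min_{x\ge0}[\gamma_\eta(x)+|\Phi(x)-\Phi(h_*)|]$. Replacing $u$ by $|u|$ for the lower bounds, and joining instanton segments for the upper bounds, we obtain as $L\to\infty$

$$
\min F^{++}\to2c_1,\qquad\min F^{00}\to2c_0,\qquad\min F^{+-}\le2c_1+A+o(1). \tag{11}
$$

A path that comes arbitrarily close to both minima has $F^{00}\ge2c_0+A-o(1)$.

Divide the ladder into *cells* of length $\ell$. The *density* of a cluster in an interval is the fraction of the interval's vertices that it contains. Fix a small $\delta>0$ and put $k_0=\lceil2/m\rceil$. For $L$ large enough, and then $\Omega$ small enough, we have three estimates.

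(I) In the wired measure of a cell, the edges touching it fail to cross it with probability at least $e^{-(A+\delta)/\Omega}$.

(II) In the same measure, let $X$ be the fraction of one leg that is connected to the outside. Then $\langle X\rangle\le m+\delta$ and ${\rm Prob}[X>m+\delta]\le e^{-c_\delta L/\Omega}$.

(III) In the free measure on $2k_0$ cells, the probability that no cluster has density at least $m-\delta$ is at most $e^{-(A-\delta)/\Omega}$.

The probability in (I) equals $Z^{+-}/Z^{++}$. Its electronic counterpart is at least $\ell^{-C}$, so (I) follows from Eqs. (10) and (11).

For (II), add a uniform field $\lambda>0$. Since $|w'|\le1$ and $\int|f|\,dt\le2E$, the same Laplace principle gives

$$
\Omega\ln\langle e^{\lambda\int\sigma d\tau}\rangle^{++}\le L\Big\{V_{\min}-\min_u\Big[\frac{(u-\lambda)^2}{4E}-w(u)\Big]\Big\}+C ,
$$

with $C$ independent of $L$. The expression in braces is $m\lambda+o(\lambda)$, because the minimizers approach $\pm h_*$. Jensen's inequality for the coloring, followed by FKG, gives

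$$
\langle e^{\lambda\ell X}\rangle\le\langle e^{\lambda\int s_1}\rangle^{++}\le\big(\langle e^{2\lambda\int\sigma}\rangle^{++}\big)^{1/2}.
$$

For small $\lambda$ and then large $L$ this is at most $e^{\lambda\ell(m+\delta/2)}$. Both parts of (II) follow.

For (III), suppose that all clusters have density below $m-\delta$. At most $16/\delta^2$ of them have density above $\delta^2/16$. These can be colored, one at a time, so that their signed densities sum to less than $m-\delta$ in modulus. By Chebyshev's inequality the remaining clusters contribute at most $\delta/2$ with probability at least $3/4$. So the time average $\bar\sigma$ satisfies $|\bar\sigma|\le m-\delta/2$ with conditional probability at least $c_\delta$.

Given the spins, the average $\bar h$ is Gaussian with mean $2E\bar\sigma+O(1/L)$ and variance $O(\Omega)$. Thus $|\bar h|\le h_*-E\delta/2$ with conditional probability at least $1/2$. As $L\to\infty$, a path with bounded $F$ and such an average must approach both minima. Its excess action is then at least $A-o(1)$, which proves (III).

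We now derive the lower bound on $\chi$ by renormalizing (III). Call a block of $2k$ cells, $k\ge k_0$, *$\rho$-good* if its internal edges form a cluster of density at least $\rho$, and *bad* otherwise. Let $p(k,\rho)$ be the free probability that it is bad. This bounds the probability under any conditioning on the other edges. We claim that for $m-2\delta\le\rho\le m-\delta$, fixed $\varepsilon>0$ and large $K$,

$$
p(Kk,\rho-\varepsilon)\le C_\varepsilon K^{1-\alpha_-}p(k,\rho)+4K^2p(k,\rho)^2+4Kk\,e^{-c_\delta L/\Omega},\qquad\alpha_-=(m-11\delta)^2 . \tag{12}
$$

Split the large block into $2K$ pieces of $k$ cells. Sub-block $i$ consists of pieces $i$ and $i+1$. By (II), except with the probability given by the last term of Eq. (12), at most a fraction $m+\delta$ of each leg of each cell is connected to the outside of that cell. Assume this from now on.

The large cluster of a good sub-block cannot lie in one cell, since $k\ge k_0$. It therefore fills at most a fraction $m+\delta$ of each leg of each of its two pieces. These four fractions average at least $m-2\delta$, so each is at least $m-11\delta$. For small $\delta$ we have $2(m-11\delta)>m+\delta$, so the large clusters of consecutive good sub-blocks must intersect. If all sub-blocks are good, the large block is therefore $\rho$-good. The event that two disjoint sub-blocks are bad gives the second term of Eq. (12).

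In the remaining case some sub-block $i$ is bad, and all those with index at most $i-2$ or at least $i+2$ are good. The regions to its left and right then each contain a cluster that fills at least $m-11\delta$ of each leg of each piece. Each cluster has density at least $\rho$ in its region, once at most one piece is discarded. We select such clusters by a fixed rule, using only the edges inside each region.

If one region has fewer than $\varepsilon K$ pieces, the other cluster alone makes the large block $(\rho-\varepsilon)$-good. Otherwise the block is $(\rho-\varepsilon)$-good as soon as one edge between the two clusters is open. These edges have total intensity

$$
\mathcal I\ge\alpha_-\sum_{1\le j,j'\le\varepsilon K}(j+j'+2)^{-2}\ge\alpha_-\ln K-C_\varepsilon .
$$

Opening any of them lowers the number of clusters by at most one in total. Given all other edges, they are thus all closed with probability at most $2e^{-\mathcal I}$. Multiplying by $p(k,\rho)$ and summing over $i$ proves Eq. (12).

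Take $K=\lceil e^{\delta/\Omega}\rceil$ and $P_j=e^{-(A-\delta)/\Omega}K^{j(1-\alpha_-+\delta)}$. Let $j_*$ be the first $j$ with $P_j>K^{-2}$. It is bounded by a number $j_0$ that does not depend on $\Omega$ or $L$. Choose $\varepsilon=\delta/j_0$, and take $L$ so large that the last term of Eq. (12) stays below $P_0$ for $j_0$ steps. Induction from (III) then gives

$$
p(k_0K^j,\,m-\delta-j\varepsilon)\le P_j\le\tfrac12\qquad(j\le j_*).
$$

Consider one of these blocks, of length $\mathcal L\le\beta/2$. By the random coloring and Griffiths' inequality,

$$
\mathcal L\chi\ge\Big\langle\Big(\int_0^{\mathcal L}\sigma\,d\tau\Big)^2\Big\rangle\ge\tfrac12(m-2\delta)^2\mathcal L^2 .
$$

Taking the longest admissible block, we obtain

$$
\liminf\Omega\ln\chi\ge\min\Big\{b-\delta,\ \frac{A-3\delta}{1-\alpha_-+\delta}\Big\}. \tag{13}
$$

Next we derive the upper bound by renormalizing (I). Since $\chi\le\beta$, we may assume $b>A/(1-m^2)$. For small $\delta$, all the lengths used below are then exponentially smaller than $\beta$.

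The *range* of an edge is the difference between the indices of the cells containing its ends. For ranges $r\ge k_1=\lceil1/\Omega\rceil$ the phonon coupling is negligible. Two cells at such a range are joined with intensity $(1+o(1))/2r^2$ on each leg, spread uniformly over the pairs of vertices.

An interval of $k$ cells is *blocked* if the edges of range at most $k$ do not cross it. Let $z(k)$ be the smallest conditional probability of this event. The conditioning fixes all edges except those of range at most $k$ that touch the interval, and the longer edges touching it are required to be closed. Apply (I) to one cell, and close the edges of range at most $k_1$ that jump over it. Their intensity is at most $C\ln k_1+Ce^{-L}/\Omega$, so

$$
z(k_1)\ge e^{-(A+2\delta)/\Omega}. \tag{14}
$$

We claim that for a large integer $K$, now depending only on $\delta$, and for $k\ge k_1$,

$$
z(Kk)\ge K^{1-\alpha_+}\min\{z(k),1/K\},\qquad\alpha_+=m^2+11\delta<1 . \tag{15}
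$$

Split an interval $I$ of $Kk$ cells into $K$ pieces. Every $\nu$th piece in its middle third is a *candidate*, where $\nu=\lceil1/\delta\rceil$. An edge is *short* if its range is at most $k$, and *long* if its range lies in $(k,Kk]$. A cell is *exempt* if it lies outside $I$, in a candidate, or in a piece next to a candidate. A vertex is *active* if its cell is exempt or if open short edges connect it to the outside of its cell. A *bridge* for a candidate is an open long edge that either touches it or jumps over it with both ends active.

Let $G$ be the event that no cell of $I$ is touched by two open long edges. Its complement has probability at most $Kk(C/k)^2=o(1)$. On $G$, a blocked candidate with no bridge makes $I$ blocked. Indeed, a self-avoiding crossing of $I$ must use a long edge that touches or jumps over the candidate. From any nonexempt end of that edge, the path has to leave the cell by a short edge, so both ends are active.

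Given the short edges, a fixed candidate has no bridge with probability at least $e^{-\mathcal I}$, where $\mathcal I$ is now the total intensity of its possible bridges. We estimate the mean of $\mathcal I$.

- Edges touching the candidate, or having an end outside $I$, contribute $O(1)$.
- At range $r$, at most $r$ pairs of cells enclose the candidate. At most $6r/\nu+6k$ of these pairs contain an exempt cell of $I$.
- For a nonexempt pair, no short edge touches both cells. Applying (II) to one cell after the other bounds the mean product of their active fractions by $(m+\delta)^2$.

Summing over $k<r\le Kk$ gives $\langle\mathcal I\rangle\le(m^2+10\delta)\ln K+C$. By Jensen's inequality, the number $\mathcal N$ of candidates without a bridge satisfies $\langle\mathcal N\rangle\ge c_\delta K^{1-m^2-10\delta}$.

Both $\mathcal N$ and $G$ are determined by the long edges and by short edges that touch no candidate. Given these, the $\mathcal N$ candidates are blocked, one after another, with conditional probability at least $z'=\min\{z(k),1/K\}$. As $\mathcal Nz'\le1$,

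$$
z(Kk)\ge\big\langle1_G\,[1-(1-z')^{\mathcal N}]\big\rangle\ge\tfrac12z'\,[\langle\mathcal N\rangle-o(1)],
$$

where the averages are taken under the worst conditioning. This proves Eq. (15).

By Eqs. (14) and (15), $z(k)\ge1/K$ for all $k=k_1K^j$ from some value $k_*$ on, with

$$
\Omega\ln k_*\le\frac{A+2\delta}{1-\alpha_+}+o(1). \tag{16}
$$

It remains to turn this into a bound on $\chi$. Let $\Lambda$ be a power of $K$ between $\Omega^{-4}$ and $K\Omega^{-4}$. Put $\kappa_i=k_*\Lambda^{2i}$ for $1\le i\le n=\lceil\ln^2\Omega\rceil$. The cells with index $\kappa_i/\Lambda<|j|\le\kappa_i\Lambda$ form disjoint annuli around cell $0$.

For each $i$, consider the edges of range greater than $\kappa_i$ that touch the cells $|j|\le3\kappa_i$. Those not contained in the $i$th annulus have intensity at most $C/\Lambda$. We condition on their being closed for every $i$. Those contained in the annulus have intensity $O(1)$.

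Hence, whatever happens in the other annuli, with probability at least $c_\delta$ all these edges are closed and both intervals $2\kappa_i<\pm j\le3\kappa_i$ are blocked. This event confines the clusters of cell $0$. With $R=\kappa_n\Lambda$ we get

$$
{\rm Prob}\,[\text{cell }0\text{ is connected to distance}>R\text{ cells}]\le(1-c_\delta)^{n-1}+Cn/\Lambda\le\Omega^3 . \tag{17}
$$

We have used only $n-1$ annuli, so Eq. (17) remains valid if the couplings inside any one cell are made infinite. Also $\ln R=\ln k_*+O(|\ln\Omega|^3)$.

Let $R'=\lceil R/\Omega\rceil$. Contract a set of cells, spaced between $R'$ and $2R'$ cells apart, into single spins. This can only increase correlations. For a vertex $o$, let $\mathcal S$ be an interval around it that ends in contracted cells $e_\pm$ at distances between $R'$ and $3R'$ cells.

The Simon-Lieb inequality [20] states that if a vertex set $\mathcal B$ separates $o$ from $l$, then $\langle s_os_l\rangle\le\sum_{e\in\mathcal B}\langle s_os_e\rangle_{\rm in}\langle s_es_l\rangle$. The first factor keeps only the couplings on the side of $o$. Take $\mathcal B$ to consist of $e_\pm$ and one auxiliary vertex on every other edge leaving $\mathcal S$, tied rigidly to the outer end of that edge. For $l\notin\mathcal S$ we obtain

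$$
\langle s_os_l\rangle\le\sum_\pm\langle s_os_{e_\pm}\rangle_{\mathcal S}\langle s_{e_\pm}s_l\rangle+\sum_{i\in\mathcal S\setminus e_\pm}\ \sum_{j\notin\mathcal S}J_{ij}\langle s_os_i\rangle_{\mathcal S}\langle s_js_l\rangle . \tag{18}
$$

Here $J_{ij}$ is the full ladder coupling. Every pair $i,j$ is separated by at least one cell, so no short-time divergence occurs.

By Eq. (17), $\langle s_os_i\rangle_{\mathcal S}\le\Omega^3$ when $i$ is more than $R$ cells from $o$. The coefficients of the outer correlations in Eq. (18) therefore sum to at most

$$
2\Omega^3+C\Omega^3(\ln R'+1/\Omega)+CR/R'\le\tfrac12 .
$$

Sum Eq. (18) over $l$, and let $\bar\chi=\max_oa\sum_l\langle s_os_l\rangle$, which is finite on the circle. Then $\bar\chi\le CR'\ell+\bar\chi/2$, and $\chi\le\bar\chi$. With Eq. (16) this gives

$$
\limsup\Omega\ln\chi\le\frac{A+2\delta}{1-\alpha_+}. \tag{19}
$$

Letting $\delta\to0$ in Eqs. (13) and (19) proves Eq. (4) for $2E\chi_0>1$.

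If $2E\chi_0\le1$, then $\chi$ lies between its value for free electrons and its value at any $E'>1/2\chi_0$. Since $w(h)\le\chi_0h^2/2$, the barrier height and $A$ tend to zero as $E'\downarrow1/2\chi_0$. Equation (7) keeps $m$ away from $1$. Hence $\Omega\ln\chi\to0$, and the theorem is proved.

Let us now restore $\Gamma$ and examine the result. All electron correlation enters through the single function $w(h)$, which is known from the Bethe ansatz [21], although the proof does not use that solution. For $U=0$ both bounds in Eq. (7) coincide, so

$$
w(h)=\frac2\pi\Big[h\arctan\frac h\Gamma-\frac\Gamma2\ln\Big(1+\frac{h^2}{\Gamma^2}\Big)\Big],\qquad m=\frac2\pi\arctan\frac{2Em}\Gamma ,
$$

and the threshold is $4E=\pi\Gamma$. A particle-hole transformation of one orbital carries Eq. (4) over to the charge susceptibility of the half-filled Anderson-Holstein model with zero or attractive bare interaction.

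At strong coupling, $\Gamma\to0$, Eq. (7) gives $w\to|h|$, $h_*\to2E$ and $A\to2E$. It also gives

$$
\frac{\pi E^2}{\Gamma}\,(1-o(1))\le\frac{A}{1-m^2}\le\frac{\pi E\,U_{\rm eff}}{4\Gamma}\,(1+o(1)). \tag{20}
$$

For $U=0$ the two sides agree and confirm the scaling estimate of Refs. [5,6]. For $U>0$, the standard second-order result $1-w'(h)\simeq4\Gamma/\pi(U+2h)$ shows that the upper bound is attained:

$$
\ln\frac1{T_K}\simeq\frac{2E}{\Omega}\,\frac{\pi U_{\rm eff}}{8\Gamma}. \tag{21}
$$

Equation (1) therefore has the right dependence on $\Omega$. Apart from a numerical constant, however, its exponent is too large by the factor $\sqrt{U_{\rm eff}/U}$, which is unbounded as $U/E\to0$. The upper bound in Eq. (20) is enough to exclude this factor.

Repulsion also lowers the threshold $E=1/2\chi_0$. For $U\gg\Gamma$ the threshold is of the order of the phonon-free Kondo temperature $T_K^0$, which is exponentially small. For $T_K^0\ll E\ll\Gamma$, inserting the Bethe-ansatz magnetization $1-w'(h)\simeq1/[2\ln(h/T_K^0)]$ [21] into Eq. (4) gives

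$$
\ln\frac1{T_K}\simeq\frac{2E}{\Omega}\ln\frac{E}{T_K^0}. \tag{22}
$$

An isotope substitution $M\to rM$ leaves $E$, $A$ and $m$ unchanged. Above the threshold it therefore multiplies $\ln T_K$ asymptotically by $\sqrt r$, however large $U/E$ is. Below the threshold there is no exponential dependence on $1/\Omega$, even if $E\gg\Omega$ and $U_{\rm eff}>\pi\Gamma$.

In summary, we have determined the leading adiabatic exponent of the orbital Kondo scale, $A/[\Omega(1-m^2)]$, for arbitrary Coulomb repulsion, Jahn-Teller coupling and bandwidth. The result contains the exact threshold for an exponential isotope effect and corrects the earlier strong-coupling estimate. It concerns the susceptibility as $\Omega\to0$ with the other parameters fixed, and does not give the prefactor or the quasiparticle weight. The proof requires half filling and a single Jahn-Teller mode. Doping destroys the zero-field ferromagnetic structure, and a second degenerate mode turns the double well into a trough, so both need a separate analysis.
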